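\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MS}{\mathit{MS}}
\newcommand{\fMS}{\mathit{fMS}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\hTot}{\widetilde{\mathrm{Tot}}}
\newcommand{\Int}{\mathrm{Int}\,}
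\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\numberwithin{equation}{section}

\title{Framed little disks actions on the spaces of framed long knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Budney's little cubes action and Hatcher's orthogonal action on the space of framed long $m$-knots in $\R^n$ extend to an action of the framed little $(m+1)$-disks operad, for all $1\le m\le n$ and on all components.
For $m=1$ the evaluation map is a morphism from this algebra to Salvatore's cacti algebra on the totalization of the framed Kontsevich operad.
We deduce that the little $2$-disks actions of Budney and Salvatore agree, and we prove Sakai's conjecture that the geometric BV-operation is Connes' boundary.
As an application, the BV-operation is shown to be nontrivial in even dimensions.
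\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The space of framed long $m$-knots in $\R^n$ carries two geometric actions.
The little $(m+1)$-cubes operad acts by sliding knots through one another \cite{Bu07}, and $O(m+1)$ acts by reparametrizing the closed knots \cite{Ha}.
For $m=1$, Sakai \cite[Theorem~3.5]{Sa} proved that they generate a BV-algebra structure on homology.
Whether they come from one action of the framed little disks operad is a question that runs through \cite{Bu08,Sal09,Sa,ST}.
The best answer so far is due to Salvatore and Turchin \cite{ST}.
By smoothing theory they obtain such an action when $n\ne4$, on the whole space if $n-m\neq2$ and on the invertible components if $n-m=2$.
This leaves out dimension four and, for example, every nontrivial classical knot.

Our first result (Theorem~\ref{thm:action}) gives the action with no restriction on $m$, $n$ or the components.
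For $m=1$, Sakai's theorem follows by taking homology \cite{Ge}.
The proof uses no smoothing theory.
We put a closed knot at the center of the $(m+1)$-ball and let long knots act on it from boxes in polar coordinates.
The idea of obtaining a framed disk algebra from an equivariant module at a cone point appears in the work of Brav and Rozenblyum \cite{BR} on the cyclic Deligne conjecture; we prove the form of it that we need.

The remaining results concern $m=1$.
Salvatore modeled the space of framed long knots by the framed Kontsevich operad \cite{Sal06}, and made a cacti operad act on the totalization of any cyclic multiplicative operad \cite{Sal09}.
Our second result (Theorem~\ref{thm:cacti}) says that the evaluation map is a morphism from our algebra to his.
In particular the $E_2$-structures of Budney and Salvatore agree for $n\ge4$ (Corollary~\ref{cor:E2}).
This is stated as a conjecture by Koytcheff and Zhang \cite{KZ}, who compared cubes and cacti actions in each fixed arity.

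Our third result (Theorem~\ref{thm:Connes}) proves the conjecture at the end of \cite{Sa}: the BV-operation $\Delta$ is Connes' boundary $B$.
It was posed over $\Q$, where it has to be read on each of the two components of the knot space.
We prove it whenever $2$ is invertible, and also prove an integral version with spin frames.
We then show that $\Delta\ne0$ for all even $n\ge4$ (Proposition~\ref{prop:even}); the odd case is \cite[Proposition~3.8]{Sa}.

We introduce the knot spaces in \S\ref{s:spaces} and construct the action in \S\ref{s:action}.
The comparison with cacti occupies \S\ref{s:cacti}, and Hochschild homology is treated in \S\ref{s:HH}.

\section{Long and closed framed knots}\label{s:spaces}

An equivalence of spaces means a weak homotopy equivalence.
Morphisms and equivalences of operads and algebras are taken in the $\infty$-categorical sense \cite{Lu}.
In the little cubes and little disks operads, $\cC_d$ and $\cD_d$, we require disjoint images, which does not change their homotopy types.
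The symmetric groups act freely on these operads and their framed versions, so their algebras in spaces can be rectified to strict ones \cite{PS}.

Let $I=[0,1]$, let $B^q$ be the closed unit $q$-ball, and fix $1\le m\le n$ and $q=n-m$.

\begin{Def}[\cite{Bu07}]
Let $A=\mathrm{EC}(m,B^q)$ be the monoid of smooth self-embeddings of $\R^m\times B^q$ that are the identity outside $I^m\times B^q$.
The group $O(q)$ acts on it by conjugation.
\end{Def}

Let $J$ be $\R^m$ or $S^m$, and let $\phi:I^m\to J$ be a smooth embedding.
For $f\in A$, let $\phi_*f$ be the self-embedding of $J\times B^q$ that equals $(\phi\times\id)f(\phi\times\id)^{-1}$ over $\phi(I^m)$ and the identity elsewhere.
It is smooth and depends continuously on $(\phi,f)$, since $f$ agrees with the identity to infinite order over $\partial I^m$.
We have
\begin{equation}\label{eq:rules}
\begin{gathered}
\phi_*(f\circ f')=\phi_*f\circ\phi_*f',\qquad(\psi\phi)_*f=\psi_*\phi_*f,\\
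\phi_*f\circ\phi'_*f'=\phi'_*f'\circ\phi_*f\quad\text{if }\phi(I^m)\cap\phi'(I^m)=\emptyset.
\end{gathered}
\end{equation}

\begin{Def}
Let $X=O(n+1)\backslash\Emb(S^m\times B^q,S^n)$.
An element $(g,h)$ of $O(m+1)\times O(q)$ acts on $X$ by precomposition with $(g\times h)^{-1}$.
The action of $O(m+1)$ is \emph{Hatcher's action}.
\end{Def}

The unknot $\iota(v,y)=(v,y)/\sqrt{1+|y|^2}$ is equivariant, so $[\iota]\in X$ is a fixed point.
The next fact is well known; see \cite{ST}, and \cite[\S2]{Sa} for $m=1$.

\begin{prop}\label{prop:closure}
For every embedding $\phi:I^m\to S^m$, the closure map $A\to X$, $f\mapsto[\iota\circ\phi_*f]$, is an equivalence.
\end{prop}

\begin{proof}
By taking the core and the normal derivative, we may replace both spaces by spaces of normally framed embeddings, with framings taken up to positive scalar functions.
Fix $\infty\in S^m\setminus\phi(I^m)$.
Recording the value, derivative and framing at $\infty$ is an $O(n+1)$-equivariant fibration, and the group acts freely on its base with contractible quotient.
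So $X$ is equivalent to the fiber containing the unknot.

A compact family in this fiber can be made standard near $\infty$ by a cut-off interpolation, which does not move knots that are already standard there.
After stereographic projection, the fiber is thus equivalent to the colimit of the spaces $F_R$ of framed embeddings $\R^m\to\R^n$ that are standard outside $[-R,R]^m$ and map this cube into $[-R,R]^m\times\Int(RB^q)$.
Rescaling shows that $A\simeq F_R$ and that the inclusions among the $F_R$ are equivalences.
In stereographic coordinates, $\iota\circ(\phi\times\id)$ is an embedding of pairs $(I^m\times B^q,I^m)\to(\R^n,\R^m)$ preserving the normal framing.
It is isotopic through such embeddings to an affine one.
Hence the closure map is homotopic to a rescaling, possibly conjugated by a reflection.
\end{proof}

\section{A geometric framed little disks action}\label{s:action}

In this section $d=m+1$.

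\begin{thm}\label{thm:action}
For all $1\le m\le n$ there is an algebra $Y$ over the framed little disks operad $\cD_{m+1}\rtimes O(m+1)$ such that
\begin{enumerate}[(i)]
\item as an $E_{m+1}$-algebra, $Y$ is equivalent to $A$ with Budney's action;
\item as an $O(m+1)$-space, $Y$ is equivalent to $X$ with Hatcher's action.
\end{enumerate}
The resulting equivalence $A\simeq X$ is the closure map.
The same holds for algebras in $O(n-m)$-spaces.
\end{thm}

\subsection{Boxes in polar coordinates}

We use two colors $a$ and $c$, and put $D_a=I^m\times I$ and $D_c=B^d$.
For colors $x=(x_1,\dots,x_k)$ and $z$, let $\cE(x;z)$ be the space of $k$-tuples of smooth embeddings $D_{x_i}\to D_z$ with disjoint images.
These spaces form a colored operad $\cE$.
Taking $1$-jets at the centers gives an equivalence
\begin{equation}\label{eq:jet}
\cE(x;z)\simeq\mathrm{Conf}_k(\Int D_z)\times GL_d(\R)^k .
\end{equation}
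So every unary operation is invertible up to homotopy, and the inclusion of $\cD_d\rtimes O(d)$ at the color $c$ is an equivalence of $\infty$-operads.

\begin{Def}
The following embeddings are \emph{admissible}.
\begin{itemize}
\item $D_a\to D_a$, $(y,t)\mapsto(\phi(y),\lambda(t))$, where $\phi:I^m\to I^m$ is a smooth embedding and $\lambda:I\to I$ is affine and increasing.
\item $D_a\to D_c$, $(y,t)\mapsto\lambda(t)\phi(y)$, where $\phi:I^m\to S^m$ is a smooth embedding and $\lambda:I\to(0,1]$ is affine and increasing.
\item $D_c\to D_c$, $v\mapsto rgv$, where $0<r\le1$ and $g\in O(d)$.
\end{itemize}
We call the first two kinds \emph{boxes} and the last a \emph{central disk}.
Tuples of admissible embeddings form a suboperad $\cP\subset\cE$.
\end{Def}

An operation of $\cP$ has at most one central disk, and it has none if its output is $a$.
Label its boxes $(\phi_i,\lambda_i)$ by $f_i\in A$, number them so that $\lambda_1(0)\le\dots\le\lambda_k(0)$, and put
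\begin{equation}\label{eq:a}
F=\phi_{1*}f_1\circ\dots\circ\phi_{k*}f_k .
\end{equation}
If the output is $a$, we assign the value $F\in A$; for little cubes this is Budney's formula.
If the output is $c$ and the central disk $(r,g)$ is labeled by $[e]\in X$, we assign
\begin{equation}\label{eq:c}
[e\circ(g^{-1}\times\id)\circ F]\in X.
\end{equation}
If the output is $c$ and there is no central disk, we assign $[\iota\circ F]$.

\begin{lem}\label{lem:Palg}
These formulas make $(A,X)$ a $\cP$-algebra in $O(q)$-spaces.
\end{lem}

\begin{proof}
If $\phi_i(I^m)$ meets $\phi_j(I^m)$, then $\lambda_i(I)$ and $\lambda_j(I)$ are disjoint; otherwise the two factors commute.
So \eqref{eq:a} can be computed in any order that puts the lower box first whenever two projections meet.
Thus $F$ is well defined.
It is continuous, being so on each of the finitely many closed sets on which a given numbering is allowed.
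After substituting boxes into boxes, we may list the small boxes block by block, and associativity follows from \eqref{eq:rules}.
For substitution into a central disk we also use
$\phi_*f\circ(g^{-1}\times\id)=(g^{-1}\times\id)\circ(g\phi)_*f$
and the invariance of $[\iota]$.
The latter gives the $O(q)$-equivariance as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
The operations in $\cP(a;a)$ and $\cP(c;c)$ are invertible up to homotopy, and those in $\cP(a;c)$ act by equivalences by Proposition~\ref{prop:closure}.
By Proposition~\ref{prop:local} below, $(A,X)$ extends to an $\cE$-algebra in $O(q)$-spaces.
Let $Y$ be its restriction to $\cD_d\rtimes O(d)$.
Then (ii) holds because $O(d)\subset\cP(c;c)$.
The little cubes at the color $a$ lie in $\cP$ and act by Budney's formula.
Both they and the little disks at the color $c$ include, by equivalences, into the suboperad of $\cE$ of affine maps with positive diagonal linear part.
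This gives (i).
Such an affine map $D_a\to D_c$ is isotopic to a box, which acts by a closure map.
\end{proof}

\subsection{A recognition principle}

\begin{prop}\label{prop:local}
For any $\infty$-operad $\cV$, the restriction $\mathrm{Alg}_{\cE}(\cV)\to\mathrm{Alg}_{\cP}(\cV)$ is fully faithful.
Its essential image consists of the algebras in which all unary operations act by equivalences.
The same holds for the suboperads $\cP^+\subset\cE^+$ of orientation-preserving embeddings.
\end{prop}

All fibers below are homotopy fibers.
For a functor to an $\infty$-groupoid, taking fibers commutes with taking classifying spaces.
We also use the Seifert--van Kampen theorem \cite[Theorem~A.3.1]{Lu}: a space is the homotopy colimit of a diagram of open subsets if, for each point, the subcategory indexing the subsets that contain it is weakly contractible.

\begin{proof}
For $\cO=\cP$ or $\cE$, let $\cO_1$ be the category of unary operations and $\cO^\otimes\to\mathrm{Fin}_*$ the category of operators.
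We check the hypotheses of Lemma~\ref{lem:criterion} below for $\cP^\otimes\to\cE^\otimes$.

The fibers of this functor are products of fibers of $\cP_1\to\cE_1$.
For both colors $x$, the inclusion $\cP(x;c)\to\cE(x;c)$ is an equivalence, since both spaces are equivalent to an orbit of $O(d)$ acting by postcomposition.
As $\cE_1$ is a connected $\infty$-groupoid, each fiber of $\cP_1\to\cE_1$ is equivalent to
$\cP_1\times_{\cE_1}(\cE_1)_{/c}\simeq(\cP_1)_{/c}$,
which has a terminal object.

Next fix an object $(z_1,\dots,z_l)$ and a map $\alpha:\langle k\rangle\to\langle l\rangle$.
The fiber of $\cO^\otimes_{/(z_1,\dots,z_l)}$ over $\alpha$ is a product.
It has one factor $\cO_1$ for each index sent to the basepoint.
For each $j$ it has one further factor, the right fibration over $\cO_1^{\alpha^{-1}(j)}$ classified by $\cO(-;z_j)$.
For $\cO=\cE$ all factors are $\infty$-groupoids.
By the preceding paragraph and Lemma~\ref{lem:colim} below, $\cP\subset\cE$ induces an equivalence on the classifying space of each factor.
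So the functors between slice categories have weakly contractible fibers.

Thus $\cE^\otimes$ is the localization of $\cP^\otimes$ at the morphisms covering bijections.
We apply its universal property with the targets $\cV^\otimes$ and $\mathrm{Fin}_*$.
An extension preserves inert morphisms if its restriction does, because each inert morphism of $\cE^\otimes$ is one of $\cP^\otimes$ followed by an equivalence.
In the oriented case the proof is the same, with $SO(d)$ in place of $O(d)$.
\end{proof}

The following criterion is a form of those of Hinich \cite{Hi} and Harpaz \cite{Har}; see also \cite{ACP}.

\begin{lem}\label{lem:criterion}
Let $G:\mathsf C\to\mathsf D$ be a functor of $\infty$-categories.
Suppose that all fibers of $G$, and of $\mathsf C_{/x}\to\mathsf D_{/Gx}$ for every $x$, are weakly contractible.
Then $G$ is the localization at the class $W$ of morphisms that it inverts.
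\end{lem}

\begin{proof}
Let $\Fun([k],\mathsf C)^W$ be the category of functors and natural transformations with components in $W$.
By \cite[Theorem~3.8]{MG}, $\mathsf C[W^{-1}]$ is the $\infty$-category associated with the simplicial space $[k]\mapsto|\Fun([k],\mathsf C)^W|$.
So it suffices to show that the category $\mathsf C_s$ of lifts of any chain $s=(y_0\to\dots\to y_k)$ in $\mathsf D$ is weakly contractible.
For $k=0$ this is assumed.
For $k>0$, forgetting the first object is a cocartesian fibration $\mathsf C_s\to\mathsf C_{d_0s}$, with transport given by postcomposition.
Its fiber over $x_1\to\dots\to x_k$ is the fiber of $\mathsf C_{/x_1}\to\mathsf D_{/y_1}$ over $y_0\to y_1$.
Hence it is a weak homotopy equivalence, and we conclude by induction.
\end{proof}

\begin{lem}\label{lem:colim}
For every $k\ge0$ and every color $z$, the map
\[
\hocolim_{x\in(\cP_1^k)^{\mathrm{op}}}\cP(x;z)\longrightarrow\hocolim_{x\in(\cE_1^k)^{\mathrm{op}}}\cE(x;z)
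\]
is an equivalence.
\end{lem}

\begin{proof}
The sets $u(\Int D_y)$, with $u:D_y\to D_z$ admissible, form a basis of $\Int D_z$.
Let $\mathcal U$ be the poset of $k$-tuples $U=(U_1,\dots,U_k)$ of disjoint sets of this kind.
Let $\cO(x;U)\subset\cO(x;z)$ be the open set on which the $i$-th image lies in $U_i$ for all $i$.
It is a subfunctor in $x$.
We claim that
\begin{equation}\label{eq:cover}
\hocolim_{U\in\mathcal U}\cO(x;U)\simeq\cO(x;z).
\end{equation}
For $\cO=\cE$, use \eqref{eq:jet} and apply the Seifert--van Kampen theorem to the basis $\{\prod U_i\}$ of the configuration space.
For $\cO=\cP$, the sets $\cP(x;U)$ cover the subspace of operations with images in $\Int D_z$, and shrinking shows that this subspace is equivalent to $\cP(x;z)$.
Such an operation can be enlarged by an arbitrarily small amount, by extending $\phi$ and $\lambda$ or increasing $r$.
So the $U$ containing it form a cofiltered poset, and the same theorem applies.

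Now let $U_i=u_i(\Int D_{y_i})$.
If $p$ is admissible with image in $U_i$, then $u_i^{-1}p$ is admissible; note that no box contains a central disk.
So for both operads, $\cO(x;U)$ is homeomorphic to the subspace of $\prod\cO(x_i;y_i)$ of embeddings into the interiors.
Hence $\cO(-;U)$ is equivalent to a representable functor, and its homotopy colimit is contractible.
By \eqref{eq:cover}, both sides of the map in question are compatibly equivalent to $|\mathcal U|$.
\end{proof}

\subsection{Classical knots}

For $(m,n)=(1,3)$, let $\widehat X\subset X$ consist of the knots with framing number zero, and let $P\subset\widehat X$ consist of the prime ones.
Hatcher's action on $\widehat X$ is determined by its restriction to $P$.

\begin{cor}
There is an equivalence of $O(2)$-spaces $\coprod_{k\ge0}\cD_2(k)\times_{\Sigma_k}P^k\simeq\widehat X$, where $O(2)$ acts diagonally on the left.
\end{cor}

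\begin{proof}
The structure maps of $Y$ give an equivariant map.
It is an equivalence by Theorem~\ref{thm:action}(i) and Budney's theorem \cite{Bu07} that the zero-framed long knots form the free $\cC_2$-algebra on the prime ones.
\end{proof}

\section{The action on the cosimplicial model}\label{s:cacti}

From now on $m=1$ and $n\ge3$.
We identify $\R/\Z$ with $S^1$ by $t\mapsto(\sin2\pi t,\cos2\pi t)$, and measure derivatives by arc length.
All embeddings and frames preserve orientation, so that $X$ is a quotient by $SO(n+1)$.

\subsection{The cyclic structure}

The Kontsevich space $K_n(k)$ is the closure of the image of $\mathrm{Conf}_k(\R^n)$ under the directions $u_{ij}=(y_j-y_i)/|y_j-y_i|$.
It is equivalent to $\mathrm{Conf}_k(\R^n)$ \cite{Si06}.
The framed Kontsevich operad \cite{Sal06} has spaces $fK_n(k)=K_n(k)\times SO(n)^k$.
In $(u,g)\circ_i(v,h)$, the $i$-th point is replaced by a block of points with mutual directions $g_iv_{jl}$ and frames $g_ih_j$.
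The multiplications $\mu_k$ have identity frames and $u_{ij}=e_1$ for $i<j$.
With $\mu=\mu_2$, the cofaces of $fK_n^\bullet$ are $\mu\circ_2x$, the $x\circ_i\mu$, and $\mu\circ_1x$.
The codegeneracy $s^i$ forgets the point $i+1$.

It is stated in \cite{Sa} that $fK_n$ is cyclic.
We need formulas, and we obtain them by permuting framed points on a sphere, as in \cite{Bu08}.
Let $\varrho(u)$ be the reflection in $u^\perp$, and put $\sigma=\varrho(e_1)$.
A framed point $w=(x,F)$, where $F:\R^n\to T_xS^n$ is an isometry, determines the oriented conformal chart
\[
\psi_w:S^n\setminus\{x\}\to\R^n,\qquad\psi_w(p)=\sigma F^{T}p/(1-\langle p,x\rangle).
\]
For framed points with distinct positions, let $\pi(w_0,\dots,w_k)\in fK_n(k)$ consist of the directions and normalized frames of $w_1,\dots,w_k$ in the chart $\psi_{w_0}$.
The map $\pi$ is $SO(n+1)$-invariant and has dense image.

\begin{prop}
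The rule $\tau\pi(w_0,\dots,w_k)=\pi(w_1,\dots,w_k,w_0)$ makes $fK_n$ a cyclic multiplicative operad.
\end{prop}

\begin{proof}
Let $y_j$ and $(u,g)$ be the positions, directions and frames in the chart $\psi_{w_0}$.
The M\"obius transformation $\psi_{w_1}\psi_{w_0}^{-1}$ sends $y_1$ to infinity.
Up to translation and dilation it is therefore $y\mapsto Q(y-y_1)/|y-y_1|^2$ with $Q$ orthogonal.
Comparing the two charts near $w_1$ gives $Q=\sigma g_1^{-1}$.
For $c=b-a$ we have
\[
|a|^2b-|b|^2a=\langle a,b\rangle c-\langle a,c\rangle b-\langle b,c\rangle a,
\]
and this vector has length $|a||b||c|$.
So if the points of $\tau(u,g)=(u',g')$ are listed as $2,\dots,k,0$, then
\begin{equation}\label{eq:tau}
\begin{gathered}
u'_{jl}=Q\bigl(\langle u_{1j},u_{1l}\rangle u_{jl}-\langle u_{1j},u_{jl}\rangle u_{1l}-\langle u_{1l},u_{jl}\rangle u_{1j}\bigr),\\
u'_{j0}=-Qu_{1j},\qquad g'_j=Q\varrho(u_{1j})g_j,\qquad g'_0=Q\sigma .
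\end{gathered}
\end{equation}
These polynomial formulas extend $\tau$ to $fK_n(k)$.
They give $\tau\mu_k=\mu_k$, and $\tau^{k+1}=\id$ holds by density.

If $u_{1j}=u_{1l}$, the first formula becomes $u'_{jl}=Q\varrho(u_{1j})u_{jl}$.
Together with the formula for $g'_i$, this gives $\tau(x\circ_iy)=\tau x\circ_{i-1}y$ for $i\ge2$.

Finally let $x=(u,g)$ and $y=(v,h)$, with $y$ of arity $p\ge1$.
For $x\circ_1y$ we have $Q=Q_yg_1^{-1}=(Q_y\sigma)Q_x$, and $Q_y\sigma$ is the last frame of $\tau y$.
The first expression shows that the data of $\tau(x\circ_1y)$ inside the block are those of $\tau y$.
The second shows that the data outside it are those of $\tau x$ multiplied by $Q_y\sigma$.
If $j$ is inside and $l$ is outside, then $u_{jl}=u_{1l}$, so $u'_{jl}=u'_{j0}=-Q_yv_{1j}$.
Thus $\tau(x\circ_1y)=\tau y\circ_p\tau x$.
\end{proof}

The spaces $\Lambda^k=\{t_0\le\dots\le t_k\le t_0+1\}/\Z$ form a cocyclic space, with $\tau(t_0,\dots,t_k)=(t_1,\dots,t_k,t_0+1)$.
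The locus $t_0=0$ is the cosimplicial space $\Delta^\bullet$.
Every cosimplicial map from $\Delta^\bullet$ to a cocyclic space extends uniquely to a cocyclic map on $\Lambda^\bullet$ \cite{Jo,Sal09}.
We use both descriptions of $T:=\Tot\,fK_n^\bullet$.

\subsection{Generalized knots}

For an oriented $n$-manifold $N$, let $C_k\langle N\rangle$ be the closure of the space of configurations of $k$ points with linear frames in $\mathrm{Fr}(N)^k\times\prod_{i<j}\mathrm{Bl}(N\times N)$.
Here $\mathrm{Bl}$ is the spherical blow-up of the diagonal, so a direction is recorded whenever two points collide.
For $N=J\times B^{n-1}$ we use the part of $C_k\langle J\times\R^{n-1}\rangle$ with positions in $N$.
These spaces are continuously functorial for embeddings.
An element of $K_n(l)\times GL_n^+(\R)^l$ can be inserted at any of the points by means of its frame, and insertion commutes with embeddings.

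\begin{Def}
Let $J$ be $\R$ or $S^1$.
A \emph{generalized knot} $J\to N$ continuously assigns a point of $C_k\langle N\rangle$ to each weakly increasing $k$-tuple in $J$, for all $k$.
Forgetting an entry must correspond to forgetting a point, and repeating an entry to inserting $\mu$.
For $J=S^1$ the tuples are the points of $\Lambda^{k-1}$, and we also require compatibility with cyclic permutations.
\end{Def}

These are the points of the spatial model, as in \cite{Si09,KZ}; we use the compact-open topology.
The core of an embedding $J\times B^{n-1}\to N$, framed by the derivative, is a generalized knot.
The Gram--Schmidt process preserves the direction of the first vector, so it deforms generalized knots to ones with orthonormal frames.

The map $\pi$ extends continuously to the orthonormally framed part of $C_{k+1}\langle S^n\rangle$.
Indeed, locally we may fix a framed point $w_*$ away from all the positions and use
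$\pi(w_0,\dots,w_k)=s^k\tau\pi(w_*,w_0,\dots,w_k)$.
By density the extension commutes with cyclic permutations and insertions.
So $\pi$ sends orthonormally framed generalized knots $S^1\to S^n$ to points of $T$.
After Gram--Schmidt we get the $S^1$-equivariant \emph{evaluation map}
\[
\ev:X\to T,
\]
which sends $[\iota]$ to the constant element $(\mu_k)_k$.

Call a generalized knot $\zeta:J\to J\times B^{n-1}$ \emph{thin} if its position is $(x(t),0)$ with $x$ weakly increasing, and of degree one if $J=S^1$.
For a generalized knot $\xi:J\to N$, define $\xi\circ\zeta$ as follows.
Cut a given tuple into the blocks on which $x$ is constant; on $S^1$, first extend the tuple periodically and lift $x$ to $\R$.
Evaluate $\xi$ at the corresponding values of $x$, and insert at each value the directions and frames of $\zeta$ on the block.

A block may be cut further, without changing the result, wherever all directions across the cut are $e_1$.
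Each cutting is allowed on a closed set of knots and tuples, and on that set the formula is continuous.
So composition is continuous.
It is associative and commutes with embeddings $N\to N'$.
If $\zeta$ has orthonormal frames, the same rule defines $\xi\circ\zeta$ for $\xi\in T$, compatibly with $\pi$.

\subsection{Comparison with cacti}

We recall the operad $\fMS$ of \cite{Sal09}.
A point of $\fMS(k)$ is a map $p=(p_1,\dots,p_k):S^1\to(S^1)^k$ whose components are weakly monotone of degree one.
The circle must split into finitely many arcs on each of which only one component moves, and the sequence of moving components must not contain a pattern $i,j,i,j$ with $i\ne j$.
Operadic composition is composition of maps.
The based maps form the $E_2$-operad $\MS$ of McClure and Smith, and $\fMS(k)\cong\MS(k)\times(S^1)^k$.

The image of $p$ is a cactus with $k$ lobes.
Salvatore's action on $T$ is given as follows.
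To evaluate $p\cdot(\xi_1,\dots,\xi_k)$ at $(t_0,\dots,t_l)$, mark the points $p(t_i)$ and the intersections of lobes.
Evaluate $\xi_j$ at the marked points of the $j$-th lobe, put a multiplication at each marked point, and compose along the dual tree.

\begin{thm}\label{thm:cacti}
There is an equivalence of operads $\cD_2\rtimes SO(2)\simeq\fMS$ under which, for every $n\ge3$, the evaluation map underlies a morphism of algebras $Y\to T$.
\end{thm}

\begin{proof}
The point is that long knots act on generalized knots from the left, thin knots act from the right, and the two actions commute.

\emph{Step 1: passing to thin knots.}
Let $M$ be the space of generalized knots $\R\to\R\times B^{n-1}$ that have position $(t,0)$ and identity frame for $t\notin I$, and have position in $I\times B^{n-1}$ for $t\in I$.
Let $M_a\subset M$ be the monoid of thin ones.
Let $M_c$ be the space of generalized knots $S^1\to S^n$ modulo $SO(n+1)$.

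For $\xi\in M$ and $\phi:I\to J$, define $\phi_*\xi$ by conjugation with $\phi\times\id$ as before; frames and directions are transformed by the derivative $\mathrm{diag}(\phi',1,\dots,1)$.
The rules \eqref{eq:rules} hold in $M_a$, so \eqref{eq:a} and \eqref{eq:c} make $(M_a,M_c)$ a $\cP^+$-algebra.
If the $\phi_i(I)$ are disjoint, knots $\phi_{i*}\xi_i$ can be juxtaposed to form a generalized knot $\bigsqcup\phi_{i*}\xi_i$.
A member that is the core of some $\phi_{i*}f$ can be split off as a left factor, and a thin member as a right factor.

Let $Z_a$ be the space of pairs $(f,\gamma)$, where $f\in A$ and $\gamma:I\to M$ is a path from a point of $M_a$ to the core of $f$.
Let $Z_c$ be the space of pairs $(e,\gamma)$, where $e\in X$ and $\gamma:I\to M_c$ is a path ending at the core of $e$.
Take boxes $(\phi_i,\lambda_i)$ labeled by $(f_i,\gamma_i)$.
For $s\in I$ put
\[
\Gamma(s)=\Bigl(\prod_{\lambda_i(1)<s}\phi_{i*}f_i\Bigr)\circ\Bigl(\bigsqcup_{s\in\lambda_i(I)}\phi_{i*}\gamma_i(\lambda_i^{-1}s)\Bigr)\circ\Bigl(\prod_{\lambda_i(0)>s}\phi_{i*}\gamma_i(0)\Bigr),
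\]
with both products ordered as in \eqref{eq:a}.
The boxes in the middle factor have disjoint projections.
A box whose top or bottom is at height $s$ can be moved to the adjacent factor, so $\Gamma$ is continuous in all variables.

We let $\cP^+$ act on the first entries of $(Z_a,Z_c)$ as in Lemma~\ref{lem:Palg}.
The new path is $\Gamma$ if the output is $a$, and $\iota\circ\Gamma$ if the output is $c$ and there is no central disk.
If a central disk $(r,g)$ is labeled by $(e,\gamma)$, the new path is
\[
s\mapsto\begin{cases}\gamma(s/r)\circ g^{-1}\circ\Gamma(0)&s\le r,\\ e\circ(g^{-1}\times\id)\circ\Gamma(s)&s\ge r.\end{cases}
\]
A juxtaposition of triple composites is the triple composite of the juxtapositions.
Hence associativity follows as in Lemma~\ref{lem:Palg}.
Forgetting the path and taking its initial point give strict maps of $\cP^+$-algebras
\[
(A,X)\longleftarrow(Z_a,Z_c)\longrightarrow(M_a,M_c).
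\]
The left one is an equivalence; at the color $a$ this is Lemma~\ref{lem:thin} below.

\emph{Step 2: passing to orthonormal frames.}
In the definition of $\phi_*$ on thin knots, replace the derivative by $\mathrm{diag}((\phi')^\theta,1,\dots,1)$, where $\theta\in I$.
This matrix preserves the direction $e_1$ and satisfies the chain rule.
We obtain a path of $\cP^+$-algebra structures on $(M_a,M_c)$.
Its ends are equivalent, through the path spaces $(M_a^I,M_c^I)$ with the structure for $\theta$ used at time $\theta$.
For $\theta=0$, the knots with orthonormal frames form a subalgebra $(M_a',M_c')$, and its inclusion is an equivalence by Gram--Schmidt.
Finally $\pi$ gives a map of $\cP^+$-algebras $(M_a',M_c')\to(M_a',T)$.
So far we have a morphism $(A,X)\to(M'_a,T)$ that is homotopic to $\ev$ at the color $c$.

\emph{Step 3: passing to cacti.}
A point of $M_a'$ is a pair $(x,\xi)$, where $x:I\to I$ is a monotone surjection and $\xi\in T$, such that the direction of $\xi$ from $s$ to $t$ is $e_1$ whenever $x(s)<x(t)$.
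In the same way, let $\cB_a(k)$ be the space of pairs $(x;p)$ with $p\in\fMS(k)$, such that $x$ is locally constant on $\{t\mid p(t)\ne p(0)\}$.
Put $\cB_c=\fMS$.
Both are right $\fMS$-modules, by composition in $p$.
For $(x;p)\in\cB_a(k)$, the map $(x,p)$ is itself a cactus with $k+1$ lobes.
So we can define
\[
(x;p)\circ(x';p')=(xx';px',p'),\qquad p\circ(x';p')=(px',p'),
\]
and $\phi_*(x;p)=(\phi x\phi^{-1};p\phi^{-1})$, extended by the identity and by a constant.
These operations are maps of right modules and satisfy \eqref{eq:rules}.
With the empty cactus in the role of $\iota$, formulas \eqref{eq:a} and \eqref{eq:c} make $\cB$ a $\cP^+$-algebra in right $\fMS$-modules.

Salvatore's action gives maps
\[
\cB_c(k)\times T^k\to T,\qquad\cB_a(k)\times T^k\to M_a',\quad((x;p),\vec\xi\,)\mapsto(x,p\cdot\vec\xi\,).
\]
The second lands in $M'_a$: if $x(s)<x(t)$, then $p$ returns to $p(0)$ between $s$ and $t$, so the direction from $s$ to $t$ comes from the multiplication at $p(0)$.
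The maps are compatible with the module structures and with reparametrization.
They also respect composition.
Indeed, in the tree that computes $(x',p')\cdot(\xi,\vec\xi\,')$, the branch attached to the first lobe at a point $v$ composes to the configuration of $p'\cdot\vec\xi\,'$ on the block $x'=v$.
So the whole tree composes to $\xi\circ(x',p'\cdot\vec\xi\,')$.

Choose monotone surjections $x_0,p_0:I\to I$ such that $x_0$ is constant on $[\frac14,\frac34]$ and $p_0$ moves only on that interval.
Put $b_a=(x_0;p_0)\in\cB_a(1)$ and $b_c=\id$.
The map $\fMS(k)\to\cB_a(k)$, $p\mapsto(x_0;pp_0)$, is homotopy inverse to forgetting $x$.
To see this, deform $(x;p)$ to $(xp_0;pp_0)$ by reparametrization, and then interpolate linearly between $xp_0$ and $x_0$.
The same homotopies show that $b_a:T\to M_a'$ is an equivalence.
Lemma~\ref{lem:bimodule} below now gives a map of operads $\beta:\cP^+\to\fMS$ and an equivalence $\beta^*T\simeq(M'_a,T)$.

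All unary operations of $\fMS$ are invertible up to homotopy.
By Proposition~\ref{prop:local}, $\beta$ extends to $\bar\beta:\cE^+\to\fMS$, and the morphism $(A,X)\to\beta^*T$ extends to $Y\to\bar\beta^*T$.

It remains to see that $\bar\beta$ is an equivalence.
In arity one it sends a rotation to the inverse rotation.
The pairs $(x;p)$ with $p$ based form a $\cC_2$-algebra in right $\MS$-modules, to which Lemma~\ref{lem:bimodule} also applies.
So the restriction of $\beta$ to $\cC_2$ factors through a map $\cC_2\to\MS$.
This map is an equivalence, because every endomorphism of $E_2$ is one \cite{HKK}.
In both $\cE^+$ and $\fMS$, composition identifies the $k$-th space, up to equivalence, with the product of its unframed part and $k$ copies of the space of unary operations.
Hence $\bar\beta$ is an equivalence in every arity.
\end{proof}

The next proof shrinks a knot to infinitesimal size, an idea also used in \cite{KZ}.

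\begin{lem}\label{lem:thin}
The inclusion $M_a\subset M$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Use the coordinate in which $I=[-1,1]$.
Let $\chi(t)$ be $0$ for $|t|\le\frac12$, equal to $t$ for $|t|\ge1$, and affine in between.
For $0<\epsilon\le1$, the formula
\[
h_\epsilon(t)=\frac{\chi(t)}{\epsilon}+\frac{t-\chi(t)}{\max(\sqrt\epsilon,\,1-2|t|)}
\]
defines an increasing homeomorphism of $\R$, with $h_1=\id$ and $h_\epsilon(t)=t/\epsilon$ for $|t|\ge1$.
Let $H_\epsilon\xi\in M$ be obtained by reparametrizing $\xi$ by $h_\epsilon$ and multiplying positions by $\epsilon$, without rescaling frames or directions.
As $\epsilon\to0$, we have $\epsilon h_\epsilon\to\chi$, and $h_\epsilon$ converges uniformly to a continuous map into $[-\infty,\infty]$.
The direction of $\xi$ from $s$ to $t\ge s$ tends to $e_1$ as $\max(|s|,|t|)\to\infty$, uniformly in $\xi$.
So $H$ extends continuously to $\epsilon=0$, where the position is $(\chi(t),0)$.
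Thus $H$ deforms $M$ into $M_a$, and it preserves $M_a$ throughout.
\end{proof}

The following is a version of the torsor argument of \cite{CW}.

\begin{lem}\label{lem:bimodule}
Let $\cO$ be an operad, $\cQ$ a colored operad, and $\cB$ a $\cQ$-algebra in right $\cO$-modules.
Suppose that for each color $z$, composition with some $b_z\in\cB_z(1)$ is an equivalence $\cO\to\cB_z$.
Then $\cB$ determines a map of operads $\beta:\cQ\to\cO$.
Suppose further that $T$ is an $\cO$-algebra, $V$ is a $\cQ$-algebra, and maps $\cB_z(k)\times_{\Sigma_k}T^k\to V_z$ compatible with both actions are given.
Then the maps $b_z:T\to V_z$ underlie a morphism $\beta^*T\to V$.
\end{lem}

\begin{proof}
Right modules are presheaves on the symmetric monoidal envelope of $\cO$, with the Day convolution.
The Yoneda embedding is symmetric monoidal \cite[\S4.8.1]{Lu}, so $\cO$ is the full suboperad of modules equivalent to $\cO$.
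The algebra $\cB$ takes values in this suboperad, which defines $\beta$.
The algebra $T$ extends to a symmetric monoidal functor from right modules to spaces, with lax monoidal right adjoint $V\mapsto\Map(T^\bullet,V)$.
The given maps form a morphism of $\cQ$-algebras $\cB\to\Map(T^\bullet,V)$, and we take its adjoint.
\end{proof}

\subsection{Convergence}

Let $\hTot$ denote homotopy totalization.
Salvatore \cite{Sal06} showed that $X\simeq\hTot\,fK_n^\bullet$ for $n\ge4$.
We need to know that our map realizes such an equivalence; the argument follows \cite{Si09,Tu}.

\begin{prop}\label{prop:conv}
For $n\ge4$, the composite $X\to T\to\hTot\,fK_n^\bullet$ is an equivalence.
\end{prop}

\begin{proof}
Choose disjoint closed arcs $J_0,J_1,\dots$ in $S^1\setminus\{0\}$.
For a finite set $S$ of indices put $U_S=S^1\setminus\bigcup_{s\in S}J_s$.
Let $E_S$ be the space of orthonormally framed embeddings $U_S\to S^n$ with a fixed framed point at $0$, so that $E_\emptyset\simeq X$.
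Let $\Delta_S^\bullet\subset\Delta^\bullet$ consist of the tuples in $U_S$.
Evaluation gives maps to derived mapping spaces
\[
E_S\to\Map^h(\Delta_S^\bullet,fK_n^\bullet),
\]
natural in $S$.
Let $|S|=k+1$, and choose a point in each of the $k$ components of $U_S$ not containing $0$.
These points define a levelwise equivalence from the corepresentable cosimplicial set on $[k]$ to $\Delta_S^\bullet$.
So the target is $fK_n(k)$, and the map is evaluation at these points.
It is an equivalence, as both sides are equivalent to the space of $k$ framed points in $\R^n$.

By the Seifert--van Kampen theorem, $\Delta^\bullet\simeq\hocolim_{S\ne\emptyset}\Delta_S^\bullet$.
It remains to see that $E_\emptyset\simeq\holim_{S\ne\emptyset}E_S$.
For $n\ge4$, the cube $S\mapsto\Emb(U_S,S^n)$, $S\subset\{0,\dots,k\}$, is $c_k$-cartesian with $c_k\to\infty$ \cite{GK,GW}.
Adding framings is a homotopy pullback along
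\[
\Map(U_S,SO(n+1))\to\Map(U_S,SO(n+1)/SO(n-1)),
\]
and these two cubes are cartesian for $k\ge1$.
Fixing the framed point at $0$ removes a constant factor $SO(n+1)$.
\end{proof}

\begin{cor}\label{cor:E2}
For $n\ge4$, the space $A$ with Budney's action is equivalent, as an $E_2$-algebra, to $\hTot\,fK_n^\bullet$ with the McClure--Smith action used in \cite{Sal06}.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cacti} and Proposition~\ref{prop:conv}, it suffices to show that $\Tot\to\hTot$ is a morphism of $E_2$-algebras.
In \cite{MS}, the two $E_2$-operads are the coendomorphism operads of $\Delta^\bullet$ and of its resolution $\widetilde\Delta^\bullet$, for a functor-operad $\Xi$.
It satisfies $\Xi_k(\Delta^\bullet,\dots,\Delta^\bullet)\cong\Delta^\bullet\times\mathcal F(k)$ with $\mathcal F(k)$ a finite complex.
The spaces
\[
\mathrm{Hom}\bigl(\widetilde\Delta^\bullet,\Xi_k(\Delta^\bullet,\dots,\Delta^\bullet)\bigr)\cong\mathrm{Hom}(\widetilde\Delta^\bullet,\Delta^\bullet)\times\Map(\widetilde\Delta^0,\mathcal F(k))
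\]
form a bimodule over the two operads, and they parametrize maps $\Tot^k\to\hTot$.
The first factor is convex and $\widetilde\Delta^0$ is contractible, so this bimodule is equivalent to $\MS$ as a right module.
Lemma~\ref{lem:bimodule} applies, and the resulting map of $E_2$-operads is an equivalence by \cite{HKK}.
\end{proof}

\section{The BV-operation and Hochschild homology}\label{s:HH}

\subsection{Hochschild complexes}

Let $C_*$ denote normalized singular chains with coefficients in a commutative ring $R$, and let $\tilde x$ be the degree of a chain $x$.
For a cosimplicial space $V^\bullet$, put $N^k=\bigcap_i\ker s^i$ and
\[
CH_*(V)=\prod_{k\ge0}N^kC_{*+k}(V^k),\qquad Dx=dx+(-1)^{\tilde x}\partial x,\qquad\partial=\sum_i(-1)^id^i .
\]
The functor $CH$ turns levelwise homology isomorphisms into quasi-isomorphisms.
We write $HH_*(V)$ for its homology.
Filtering by $k$ gives Bousfield's spectral sequence.

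For a cyclic multiplicative topological operad $\cO$, we use the product and Connes' boundary of \cite[\S4]{Sa}.
For $x$ of arity $k$ they are
\[
x\bullet y=(-1)^{k\tilde y}\mu(x,y),\qquad Bx=(-1)^{\tilde x}\sum_{i=1}^k(-1)^{i(k-1)}\tau^{-i}s^{k-1}\tau x .
\]
The operator $B$ is defined for any cocyclic space and anticommutes with $D$.
On the $E^2$-term these formulas give the BV-algebra of \cite[Theorem~4.6]{Sa}.

Give $\Delta^k$ the barycentric coordinates $t_{i+1}-t_i$, where $t_0=0$ and $t_{k+1}=1$, and let $\delta_k$ be its identity simplex.
The chains $\eta_k=(-1)^{k(k+1)/2}\delta_k$ form a cycle $\eta\in CH_0(\Delta^\bullet)$.
With the evaluation $e:\Tot\,\cO^\bullet\times\Lambda^\bullet\to\cO^\bullet$ and the shuffle product, define
\[
\kappa:H_*(\Tot\,\cO^\bullet)\to HH_*(\cO),\qquad\kappa[z]=[e_*(z\times\eta)].
\]
As in \cite{Sa}, $\Delta$ is induced by the circle action $\xi^\alpha(t)=\xi(t-\alpha)$.
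The next statement is a variant of a theorem of Jones \cite{Jo}.

\begin{prop}\label{prop:kappa}
The map $\kappa$ is a ring homomorphism, and $\kappa\Delta=B\kappa$.
\end{prop}

\begin{proof}
For any space $S$, the class of a cycle of $CH(S\times\Delta^\bullet)$ is determined by its component in arity zero, since $S\times\Delta^\bullet\to S$ is a levelwise equivalence.

Identify $S^1\times\Delta^\bullet$ with $\Lambda^\bullet$ by $(\alpha,t)\mapsto t-\alpha$, so that $e(\xi,\alpha,t)=e(\xi^\alpha,t)$.
The component of $B\eta$ in arity zero is $s^0\tau\delta_1$.
Since $\delta_1$ runs from $t_1=1$ to $t_1=0$, this is the fundamental cycle $[S^1]$ in the coordinate $\alpha$.
Hence $B\eta$ is homologous to $[S^1]\times\eta$, and
\[
B\kappa[z]=(-1)^{\tilde z}[e_*(z\times B\eta)]=(-1)^{\tilde z}[e_*(z\times[S^1]\times\eta)]=\kappa\Delta[z].
\]

Let $j:\Delta^k\times\Delta^l\to\Delta^{k+l}$ place two tuples in the two halves of $I$.
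The product on $\Tot\,\cO^\bullet$ satisfies $(\xi\xi')(j(t,t'))=\mu(\xi(t),\xi'(t'))$.
So $\kappa[z]\bullet\kappa[z']$ is represented by $e_*(zz'\times\eta')$, where $\eta'=\sum(-1)^{kl}j_*(\eta_k\times\eta_l)$.
This is a cycle, because $j(d^{k+1}t,t')=j(t,d^0t')$.
It agrees with $\eta$ in arity zero, so it is homologous to $\eta$.
The constant element is sent to the unit.
\end{proof}

\subsection{Sakai's conjecture}

Let $sK_n(k)=K_n(k)\times\mathrm{Spin}(n)^k$ be the universal cover of $fK_n(k)$.
All structure maps of $fK_n$ preserve the points $\mu_k$, so they lift uniquely and make $sK_n$ a cyclic multiplicative operad.
Its totalization is the open and closed part of $T$ on which the loop of frames in $SO(n)$ is null-homotopic.
For $n\ge4$, the space $X$ has two components, distinguished by this loop.
We call them $X_0\ni[\iota]$ and $X_1$.

\begin{thm}\label{thm:Connes}
Let $R$ be a commutative ring.
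\begin{enumerate}[(i)]
\item For $n\ge3$, the map $\kappa\,\ev_*:H_*(X)\to HH_*(fK_n)$ is a ring homomorphism that carries $\Delta$ to $B$.
\item For $n\ge4$, the map $\kappa\,\ev_*:H_*(X_0)\to HH_*(sK_n)$ is an isomorphism of BV-algebras.
\item If $n\ge4$ and $\frac12\in R$, the map in (i) restricts to isomorphisms $H_*(X_i)\cong HH_*(fK_n)$ for $i=0,1$.
Under each of them $\Delta=B$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:cacti}, the equivariance of $\ev$, and Proposition~\ref{prop:kappa}.
In the same way the map in (ii) preserves the product and the BV-operation, and these determine the bracket.

To see that it is bijective we use Bousfield's convergence theorem \cite[\S3]{Bo} in the following form.
Suppose that all $V^k$ are simply connected, and that $N^k\pi_j(V^k)$ and $N^kH_j(V^k)$ vanish for $j<ck$, with a fixed $c>1$.
Then $H_*(\hTot\,V^\bullet)\cong HH_*(V)$ over every prime field.
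For $sK_n$ we may take $c=3/2$.
In normalized homology, each index must occur in a class pulled back by some $u_{ij}$, which has degree $n-1\ge3$, or must carry a class of $\mathrm{Spin}(n)$ of degree at least $3$.
The normalized homotopy is $\pi_j\mathrm{Spin}(n)$ for $k=1$.
For $k\ge2$ it is that of the configuration space, which vanishes for $j\le(k-1)(n-2)$ \cite{Si09}.

A homotopy fiber of $\hTot\,sK_n^\bullet\to\hTot\,fK_n^\bullet$ is the limit of a cosimplicial set with one point in degree zero, so it is empty or contractible.
The source is connected by the convergence theorem.
Hence Proposition~\ref{prop:conv} gives $X_0\simeq\hTot\,sK_n^\bullet$, and (ii) holds over prime fields.
By the vanishing line, only finitely many arities contribute to each homology group.
So the universal coefficient theorem gives (ii) over $\Z$, and then over $R$.

If $\frac12\in R$, then $sK_n\to fK_n$ is a levelwise homology isomorphism, which proves (iii) for $X_0$.
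The class of a point of $X_1$ has square $1$, and multiplication by it identifies $H_*(X_0)$ with $H_*(X_1)$.
Its image in $HH_*(fK_n)$ is invertible by (i), so (iii) holds for $X_1$ too.
\end{proof}

\begin{rem}
Over $\Q$ the group $HH_0(fK_n)$ has rank one for $n\ge4$, so the spectral sequence computes the homology of one component.
This is why the conjecture of \cite{Sa} must be read as in (iii).
The passage to chains is needed too: for odd $n\ge5$ the spectral sequence does not degenerate at $E^2$ \cite{Mo}.
\end{rem}

\subsection{Nontriviality in even dimensions}

The cocycle in the next proof is a cosimplicial counterpart of Longoni's non-trivalent graph cocycle \cite{Lo}.

\begin{prop}\label{prop:even}
For even $n\ge4$, the operation $\Delta:H_{3n-9}(X;\Q)\to H_{3n-8}(X;\Q)$ is nonzero.
\end{prop}

\begin{proof}
Keeping only the first vector of each frame gives a cosimplicial space $L^k=K_n(k)\times(S^{n-1})^k$, with maps $K_n^\bullet\to fK_n^\bullet\to L^\bullet$.
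The homology of $K_n(k)$ and of $L^k$ lies in degrees divisible by $n-1$.
Let $\omega_{ij}=\omega_{ji}$ be the pullback of the generator of $H^{n-1}(S^{n-1})$ by $u_{ij}$, and put $\varphi=\omega_{13}\omega_{14}\omega_{25}\in H^*(L^5)$.
Only $d^1$, $d^2$ and $d^4$ contribute to $\partial^*\varphi$, and Arnold's relation gives
\[
\partial^*\varphi=\omega_{13}(\omega_{12}\omega_{14}+\omega_{14}\omega_{24}+\omega_{24}\omega_{12})=0 .
\]

Label the points of $K_n(6)$ by $0,\dots,5\in\Z/6$.
Let $z\in N^6H_{3n-3}(K_n(6))$ be the product of three spheres in which the points of each of the pairs $\{1,3\}$, $\{0,4\}$, $\{2,5\}$ revolve around each other.
By the definition of $B$,
\[
\langle\varphi,Bz\rangle=\pm\sum_{i\in\Z/6}(-1)^i\langle\omega^i_{i+1,i+3}\,\omega^i_{i+1,i+4}\,\omega^i_{i+2,i+5},z\rangle,
\]
where $\omega^i_{jl}$ is the class of the direction from $j$ to $l$ when $i$ is sent to infinity.
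By \eqref{eq:tau} with $Q=\sigma$, this direction has degree $1$ when $j$ and $l$ revolve around each other, and degree $-1$ when either of them revolves around $i$.
So $\omega^i_{jl}=\omega_{jl}-\omega_{ij}-\omega_{il}$.
The monomials of the term $i=0$ that involve all six indices are
\[
-\omega_{13}\omega_{04}\omega_{25}-\omega_{03}\omega_{14}\omega_{25}.
\]
The matching that defines $z$ therefore occurs only for $i=0$ and $i=3$.
The latter term contributes $\omega_{04}\omega_{13}\omega_{25}=-\omega_{13}\omega_{04}\omega_{25}$.
Thus $\langle\varphi,Bz\rangle=\pm2$.

The class $z$ is the leading term of a cycle $\hat z\in CH_{3n-9}(K_n)$ supported in arities $\ge6$.
Indeed, the obstructions lie in $N^kH_j(K_n(k))$ with $k\ge7$ and $j-k=3n-10$.
Such a group vanishes unless $j=p(n-1)$ and $k\le2p$, and these conditions force $j-k\ge4(n-3)>3n-10$.

Suppose that the image of $B\hat z$ in $CH(L)$ equals $Dy$.
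For $k\le3$ we have $H_{3n-7+k}(L^k)=0$; the degree is divisible by $n-1$ only for $(n,k)=(4,1)$, and $H_6(S^3)=0$.
After changing $y$ by a boundary, we may therefore assume that it vanishes in arities $\le3$.
Its component $y_4$ is then a cycle, and $\partial[y_4]$ is the image of $\pm Bz$.
This contradicts $\partial^*\varphi=0$.
So $B[\hat z]\ne0$ in $HH_*(fK_n)$, and Theorem~\ref{thm:Connes}(iii) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} K.~Arakawa, V.~Carmona and F.~Pratali, \emph{Relative dendroidal Rezk nerve and applications}, arXiv:2606.11895.

\bibitem{Bo} A.~K.~Bousfield, \emph{On the homology spectral sequence of a cosimplicial space}, Amer. J. Math. \textbf{109} (1987).

\bibitem{BR} C.~Brav and N.~Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi--Yau structures}, arXiv:2305.10323.

\bibitem{Bu07} R.~Budney, \emph{Little cubes and long knots}, Topology \textbf{46} (2007).

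\bibitem{Bu08} R.~Budney, \emph{The framed discs operad is cyclic}, arXiv:math/0607490.

\bibitem{CW} R.~Campos and T.~Willwacher, \emph{Operadic torsors}, J. Algebra \textbf{458} (2016).

\bibitem{Ge} E.~Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. \textbf{159} (1994).

\bibitem{GK} T.~Goodwillie and J.~Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. \textbf{8} (2015).

\bibitem{GW} T.~Goodwillie and M.~Weiss, \emph{Embeddings from the point of view of immersion theory, II}, Geom. Topol. \textbf{3} (1999).

\bibitem{Har} Y.~Harpaz, \emph{Little cube algebras and factorization homology}, lecture notes.

\bibitem{Ha} A.~Hatcher, \emph{Topological moduli spaces of knots}, preprint, 2002.

\bibitem{Hi} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016).

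\bibitem{HKK} G.~Horel, M.~Krannich and A.~Kupers, \emph{Two remarks on spaces of maps between operads of little cubes}, arXiv:2211.00908.

\bibitem{Jo} J.~D.~S.~Jones, \emph{Cyclic homology and equivariant homology}, Invent. Math. \textbf{87} (1987).

\bibitem{KZ} R.~Koytcheff and Y.~Zhang, \emph{Cubes, cacti, and framed long knots}, arXiv:2301.08858.

\bibitem{Lo} R.~Longoni, \emph{Nontrivial classes in $H^*(\mathrm{Imb}(S^1,\R^n))$ from nontrivalent graph cocycles}, Int. J. Geom. Methods Mod. Phys. \textbf{1} (2004).

\bibitem{Lu} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem{MS} J.~McClure and J.~Smith, \emph{Cosimplicial objects and little $n$-cubes, I}, Amer. J. Math. \textbf{126} (2004).

\bibitem{Mo} S.~Moriya, \emph{Non-formality of the odd dimensional framed little balls operads}, arXiv:1609.06800.

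\bibitem{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018).

\bibitem{Sa} K.~Sakai, \emph{BV-structures on the homology of the framed long knot space}, arXiv:1110.2358.

\bibitem{Sal06} P.~Salvatore, \emph{Knots, operads, and double loop spaces}, Int. Math. Res. Not. (2006).

\bibitem{Sal09} P.~Salvatore, \emph{The topological cyclic Deligne conjecture}, Algebr. Geom. Topol. \textbf{9} (2009).

\bibitem{ST} P.~Salvatore and V.~Turchin, \emph{On the smoothing theory delooping of disc diffeomorphism and embedding spaces}, arXiv:2407.14699.

\bibitem{Si06} D.~Sinha, \emph{Operads and knot spaces}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem{Si09} D.~Sinha, \emph{The topology of spaces of knots: cosimplicial models}, Amer. J. Math. \textbf{131} (2009).

\bibitem{Tu} V.~Turchin, \emph{Context-free manifold calculus and the Fulton--MacPherson operad}, Algebr. Geom. Topol. \textbf{13} (2013).

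\end{thebibliography}

\end{document}
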